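\documentclass[a4paper,10pt,reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[hmargin=2.5cm,vmargin=3.5cm]{geometry}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\theoremstyle{remark}
\newtheorem{Exa}[Def]{Example}
\theoremstyle{plain}
\newtheorem{Prop}[Def]{Proposition}
\newtheorem{Cor}[Def]{Corollary}
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Lem}[Def]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\cinfty}{\mathscr{C}^\infty}
\newcommand{\HH}{\mathscr{H}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\dF}{\mathrm{d}_{\mathcal{F}}}
\newcommand{\hM}{\widehat{M}}
\newcommand{\hF}{\widehat{\mathcal{F}}}
\newcommand{\GG}{\mathsf{G}}
\newcommand{\cost}{\mathsf{c}}
\newcommand{\Av}{\mathrm{Av}}
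\newcommand{\gr}[1]{\mathfrak{#1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Span}{span}

\title[Global solvability along Riemannian foliations]{Global solvability of sums of squares along Riemannian foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize global solvability, for smooth functions and for distributions, in a class of sums of squares of vector fields on a compact manifold whose orbits form a Riemannian foliation. The class contains all those which satisfy H\"ormander's condition along the leaves, with no symmetry assumed. It also contains horizontal Laplacians on principal bundles and the operators of tube type on $T \times G$. The criterion is a Diophantine condition on the first cohomology of the finite coverings of the leaf closures. As a special case we remove the commutativity hypothesis from a theorem of Ara\'ujo, Ferra and Ragognette, and reduce their criterion to an inequality for one-dimensional characters.
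\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the global solvability of sums of squares of vector fields on compact manifolds. Our starting point is the work of Ara\'ujo, Ferra and Ragognette~\cite{afr22}, who extended results of Petronilho on tori~\cite{petronilho} to the operators of tube type
\begin{equation} \label{eq:tube}
  P = \Delta_T - \sum_{\ell} \big( \gr{a}_\ell(t) + \mathrm{W}_\ell \big)^2 \quad \text{on } T \times G .
\end{equation}
Here $T$ is a compact connected Riemannian manifold, $G$ is a compact connected Lie group, the finitely many $\gr{a}_\ell$ are smooth maps from $T$ to the algebra $\gr{g}$ of left-invariant vector fields, and the $\mathrm{W}_\ell$ are skew-symmetric real vector fields on $T$. Their main result~\cite[Theorem~5.1]{afr22} says that $P$ is globally solvable, in any of several senses, exactly when the system $\mathcal{L} = \bigcup_\ell \gr{a}_\ell(T) \subset \gr{g}$ is globally solvable on $G$, provided that
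\begin{equation} \label{eq:comm}
  [\gr{a}_\ell(t), \gr{a}_\ell(t')] = 0 \quad \text{for all $t, t' \in T$ and all $\ell$}.
\end{equation}
They leave open whether~\eqref{eq:comm} is needed, both there and in their study of global hypoellipticity~\cite{afr24}.

We show that one can dispense with~\eqref{eq:comm}, and also with the product structure and the group action. On a compact connected manifold $M$ with a smooth positive density we consider
\begin{equation} \label{eq:P}
  P = \sum_{j=1}^m Y_j^* Y_j,
\end{equation}
where the real vector fields $Y_j$ satisfy two hypotheses.
\begin{enumerate}
\item[(H1)] The orbits of $Y_1, \ldots, Y_m$ are the leaves of a Riemannian foliation $\FF$.
\item[(H2)] $P$ commutes with some $Q = \sum_i U_i^* U_i$, where the real vector fields $U_i$ are tangent to $\FF$ and, together with their iterated brackets, span $T\FF$ at every point.
\end{enumerate}
If the $Y_j$ and their brackets span $T\FF$, then (H2) holds with $Q = P$ and imposes no symmetry. We allow other choices of $Q$ in order to include operators whose brackets degenerate on open sets. In this way every operator~\eqref{eq:tube} is covered.

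Our main result, Theorem~\ref{thm:main}, states that for such $P$ all the notions of solvability in~\cite{afr22} coincide, that they depend on $\FF$ alone, and that they are decided by an arithmetic condition in finite dimension. For a compact foliated manifold $N$, let $\BB(N) \subset H^1(N;\R)$ be the space of classes of closed $1$-forms which vanish on the leaves. The condition is that for each finite connected covering $N$ of a leaf closure there are $c, \tau > 0$ with
\begin{equation} \label{eq:DC} \tag{DC}
  \dist(\xi, \BB(N)) \geq c |\xi|^{-\tau}, \quad \forall \xi \in H^1(N;\Z) \setminus \{0\}.
\end{equation}
Global hypoellipticity amounts to this condition together with density of the leaves. For invariant operators on principal bundles the condition becomes an inequality for one-dimensional characters (Theorem~\ref{thm:bundle}). Corollary~\ref{cor:tube} specializes it to~\eqref{eq:tube} and answers the question about~\eqref{eq:comm} for both solvability and hypoellipticity.

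The closest results we know of after~\cite{afr22} are the following. Ceki\'c and Lefeuvre~\cite{cl} gave a sufficient condition for the global hypoellipticity of the horizontal Laplacian on a principal $G$-bundle. It holds when $G$ is semisimple and the holonomy group is dense, and they showed that density is not enough for $G = \mathrm{U}(1)$. Theorem~\ref{thm:bundle} gives a necessary and sufficient condition, for every compact $G$ and every holonomy group, and allows a sub-Riemannian base. Ara\'ujo, Ferra, Jahnke and Ragognette~\cite{afjr} studied left-invariant real involutive systems on compact groups, and proved in particular that they are solvable when the leaves are closed. In the absence of symmetries, Ara\'ujo, Dattori da Silva, de Lessa Victor and Novelli~\cite{adln} characterized solvability and hypoellipticity of the first-order system defined by one closed nonsingular $1$-form, in terms of its periods. Such a form defines a Riemannian foliation of codimension one. For the system acting on functions, our theorem provides a criterion for all Riemannian foliations, in any codimension. Both~\cite{afjr} and~\cite{adln} also treat forms of higher degree, which we do not.

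Since Fourier series are unavailable, we pass through a geometric property: each leaf must fill its closure at a polynomial rate. To derive it from~\eqref{eq:DC} we combine Molino's structure theory~\cite{molino88} with an iteration of commutators modelled on the Solovay--Kitaev algorithm~\cite{dn}. For compact groups, the principle that only the Abelian part can obstruct quantitative density appears in Dolgopyat's work~\cite{dolgopyat} and is used in~\cite{cl}; here we need it for groups which may be neither compact nor reductive. Solutions of $Pu = f$ are then estimated by induction on the number of transverse derivatives, an idea used by \'Alvarez L\'opez and Kordyukov~\cite{ak} for leafwise elliptic operators. Leafwise subelliptic estimates like those in Lemma~\ref{lem:Q}(a),(b) are due to Kordyukov~\cite{kordyukov}.

Section~\ref{sec:prel} fixes notation and recalls the facts on foliations that we use. Section~\ref{sec:dioph} relates~\eqref{eq:DC} to the density of the leaves, and Section~\ref{sec:dF} relates the latter to an estimate for the leafwise differential. In Section~\ref{sec:sums} we solve $Pu = f$ assuming that estimate. The main theorem is stated and proved in Section~\ref{sec:main}, and Section~\ref{sec:examples} treats principal bundles and operators of tube type.

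\section{Preliminaries} \label{sec:prel}

Throughout, $M$ is a compact connected manifold without boundary, with a smooth positive density $\mu$ and an auxiliary Riemannian metric. Vector fields are real and smooth, and $Z^* = -Z - \dv_\mu Z$. We write $\langle \cdot, \cdot \rangle$ for the $L^2$ product and $\| \cdot \|_s$, $s \in \Z$, for the usual Sobolev norm of order $s$. The constants $C, c, \tau > 0$ may change from one occurrence to the next, and never depend on the small parameters $\eps, \delta, \eta \in (0,1]$. The following terminology is that of~\cite{afr22}, for an operator equal to its transpose.

\begin{Def}
The operator~\eqref{eq:P} is called:
\begin{enumerate}
\item \emph{globally solvable in $\cinfty$} if $P(\cinfty(M))$ contains all smooth functions orthogonal to the kernel of $P$ in $\D'(M)$;
\item \emph{globally solvable in $\D'$} if $P(\D'(M))$ contains all distributions orthogonal to the kernel of $P$ in $\cinfty(M)$, and \emph{weakly globally solvable} if it contains all the smooth ones among them;
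\item \emph{almost globally hypoelliptic}, or (AGH), if for each $u \in \D'(M)$ with $Pu$ smooth there is $v \in \cinfty(M)$ with $Pv = Pu$, and \emph{globally hypoelliptic}, or (GH), if each such $u$ is smooth.
\end{enumerate}
The properties (AGH) and (GH) are defined in the same way for the system $Yu = (Y_1 u, \ldots, Y_m u)$.
\end{Def}

\subsection{Riemannian foliations}

Let $\FF$ be a foliation of $M$. A path or vector field is \emph{leafwise} if it is tangent to $\FF$. A vector field is \emph{foliate} if its bracket with every leafwise field is leafwise; equivalently, its flow sends leaves to leaves. A distribution is \emph{basic} if all leafwise fields annihilate it. The foliation is \emph{Riemannian} if $TM/T\FF$ carries a metric invariant under the flows of the leafwise fields. We use the following theorem of Molino, in which (c) incorporates Fedida's description of Lie foliations; see~\cite{molino88}, \cite[Chapter~4]{mm} and, for the last assertion,~\cite{molino77}.

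\begin{Thm} \label{thm:molino}
Let $\FF$ be Riemannian. There are a principal bundle $\pi: \hM \to M$, with compact structure group $K$ and connected total space, and a $K$-invariant foliation $\hF$ of $\hM$ with these properties.
\begin{enumerate}
\item[(a)] $\dd\pi$ maps $T\hF$ isomorphically onto $T\FF$ at each point, and there are foliate vector fields $X_1, \ldots, X_q$ which span $T\hM$.
\item[(b)] The closures of the leaves of $\hF$ are the fibres $N_w$ of a locally trivial fibration of $\hM$ over a compact manifold $W$.
\item[(c)] For each fibre $N$, with universal covering $p: \widetilde{N} \to N$, there are a simply connected Lie group $\GG$, a homomorphism $h: \pi_1(N) \to \GG$ with dense image $\Gamma$, and a locally trivial fibration $D: \widetilde{N} \to \GG$ whose fibres are the lifted leaves, such that $D(\gamma x) = h(\gamma) D(x)$ for $\gamma \in \pi_1(N)$.
\end{enumerate}
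If the foliate fields of a foliation of $M$ span $TM$, then it is Riemannian and one may take $\hM = M$, $K = \{e\}$.
\end{Thm}

From now on $\FF$ is Riemannian. The group $K$ acts on $W$, with stabilizers $K_w$, and the closures of the leaves of $\FF$ are the compact submanifolds $\pi(N_w) \cong N_w/K_w$. We give $\hM$ the $K$-invariant density which projects to $\mu$. Functions on $M$ are identified with $K$-invariant functions on $\hM$, and $\Av$ denotes the average over $K$. A leafwise field on $M$ has a unique leafwise lift to $\hM$. The lift is $K$-invariant, has the same divergence, and will be denoted by the same letter. We fix fields $Z_1, \ldots, Z_r$ spanning $T\FF$ and put
\[
  \dF u = (Z_1 u, \ldots, Z_r u)
\]
both on $M$ and on $\hM$. This operator commutes with $\Av$.

Averaging over the fibres $N_w$ defines the orthogonal projection of $L^2(\hM)$ onto the functions which come from $W$. It commutes with $K$, so it induces a projection $\Pi$ on $M$. By local triviality and duality, $\Pi$ is bounded for every norm $\|\cdot\|_s$. For $u \in \D'(M)$ the distribution $\Pi u$ is basic. For smooth $u$, the number $\Pi u(x)$ is a mean of the values of $u$ on the closure of the leaf through $x$.

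\subsection{Smoothing operators}

For $t \in \R^q$ let $\Phi_t = \exp(t_1 X_1) \circ \cdots \circ \exp(t_q X_q)$. Choose $t_0 > 0$ so that $t \mapsto \Phi_t(x)$ is a submersion on $|t| \leq t_0$ for all $x \in \hM$. These diffeomorphisms send leaves to leaves, are uniformly Lipschitz, and move points by at most $C|t|$. If $\dist(x,y)$ is small, then $y = \Phi_t(x)$ for some $|t| \leq C \dist(x,y)$. Moreover
\[
  \dF (u \circ \Phi_t) = E_t \big( (\dF u) \circ \Phi_t \big)
\]
for a smooth matrix function $E_t(x)$ with $E_0 = I$.

Given an integer $\nu \geq 1$, take a smooth $\phi$ supported in $|t| < t_0$, with integral one and with vanishing moments of orders $1, \ldots, \nu - 1$. For $u \in \D'(M)$ and $g \in \D'(M)^r$ put
\[
  S_\eps u = \Av \int (u \circ \Phi_{\eps t}) \, \phi(t) \, \dd t, \qquad
  S_\eps g = \Av \int E_{\eps t} (g \circ \Phi_{\eps t}) \, \phi(t) \, \dd t .
\]
Then $\dF S_\eps = S_\eps \dF$.

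\begin{Lem} \label{lem:smoothing}
For integers $s$ and $k$, both versions of $S_\eps$ satisfy
\[
  \| S_\eps u \|_{s+k} \leq C \eps^{-k} \|u\|_s \quad (k \geq 0), \qquad
  \| u - S_\eps u \|_{s-k} \leq C \eps^{k} \|u\|_s \quad (0 \leq k \leq \nu).
\]
\end{Lem}

\begin{proof}
Consider operators $u \mapsto \int u(\Phi_{\eps t} x) \, b(\eps,t,x) \, \dd t$, where $b$ is smooth up to $\eps = 0$ and has its $t$-support in that of $\phi$. They are bounded on each Sobolev space, uniformly in $\eps$. By the submersion property, $X_i (u \circ \Phi_t) = \sum_l b_{il}(t,x) \partial_{t_l} (u \circ \Phi_t)$ with smooth $b_{il}$. Integrating by parts in $t$, we see that such an operator followed by $X_i$ is $\eps^{-1}$ times an operator of the same form. As the $X_i$ span $T\hM$, the first estimate follows by induction on $k$.

The derivatives of $t \mapsto u \circ \Phi_t$ of order at most $k$ have $\|\cdot\|_{s-k}$-norm at most $C \|u\|_s$. Taylor's formula and the moment conditions give the second estimate. The factor $E_t$ affects neither argument.
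\end{proof}

In particular a basic distribution $u$ is the limit of the smooth basic functions $S_\eps u$. Hence $u \in \D'(M)$ is basic if and only if $\Pi u = u$.

\section{Diophantine foliations} \label{sec:dioph}

\begin{Def}
We call $\FF$ \emph{Diophantine} if every finite connected covering $N$ of every leaf closure, with the lifted foliation, satisfies~\eqref{eq:DC}. The constants may depend on $N$.

The leaves of $\FF$ are \emph{polynomially dense in their closures}, a property abbreviated (PD), if there are $C, \tau$ such that, for all $x, y$ in the same leaf closure and all $\eps$, some leafwise path of length at most $C \eps^{-\tau}$ goes from $x$ to the ball $B(y,\eps)$.
\end{Def}

\begin{Thm} \label{thm:PD}
The following are equivalent:
\begin{enumerate}
\item $\FF$ is Diophantine;
\item $N_w/K_w^0$ satisfies~\eqref{eq:DC} for each $w \in W$, where $K_w^0$ is the identity component of $K_w$;
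\item $\FF$ satisfies \textup{(PD)}.
\end{enumerate}
\end{Thm}

Clearly (1) implies (2). The other two implications occupy the rest of this section. Only small values of $\eps$ matter in (PD), and the initial point may also be allowed to move.

\begin{Lem} \label{lem:twoballs}
To prove \textup{(PD)} it suffices to find leafwise paths of length at most $C\eps^{-\tau}$ from $B(x,\eps)$ to $B(y,\eps)$.
\end{Lem}

\begin{proof}
Lift such a path to a leafwise path in $\hM$. Apply a map $\Phi_t$, $|t| \leq C\eps$, which takes its initial point into $\pi^{-1}(x)$, and project back to $M$. The result goes from $x$ to $B(y, C\eps)$, and its length has grown by a bounded factor.
\end{proof}

\begin{proof}[Proof of $(3) \Rightarrow (1)$]
Let $N$ be a connected covering of degree $k$ of a leaf closure $\overline{L}$. Choose closed representatives $\omega_\xi$ of the classes $\xi \in H^1(N;\R)$, linear in $\xi$ and vanishing on the leaves for $\xi \in \BB(N)$. Then
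\begin{equation} \label{eq:omega}
  \sup |\omega_\xi| \leq C |\xi|, \qquad \sup \big| \omega_\xi|_{T\FF} \big| \leq C \dist(\xi, \BB(N)).
\end{equation}
If $\xi \neq 0$ is integral, $e_\xi = \exp(2\pi i \int \omega_\xi)$ is a well-defined map $N \to S^1$. It is onto, since $\omega_\xi$ is not exact.

Fix $x \in \overline{L}$. There is $y' \in N$ such that $e_\xi(y')$ has arc distance at least $\pi/k$ from the values of $e_\xi$ at the $k$ points over $x$. Let $y \in \overline{L}$ be its projection. By (PD), $x$ is joined to $y$ by a leafwise path of length at most $C\eps^{-\tau}$ followed by a path in $\overline{L}$ of length at most $C\eps$. Integrating $\omega_\xi$ along the lift which ends at $y'$ gives
\[
  1/(2k) \leq C \eps^{-\tau} \dist(\xi, \BB(N)) + C \eps |\xi| .
\]
Taking $\eps = c/|\xi|$ with $c$ small, we obtain~\eqref{eq:DC}.
\end{proof}

\subsection{A single leaf closure}

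We begin with a form of the classical transference principle.

\begin{Lem} \label{lem:torus}
Let $V \subset \R^b$ be a subspace such that $\big| \xi|_V \big| \geq c |\xi|^{-\tau}$ for all nonzero integral linear forms $\xi$, and let $k > \tau + b$. For every $z \in \R^b$ and every $\eps$ there are $v \in V$ and $n \in \Z^b$ with $|v| \leq C \eps^{-k}$ and $|z + v - n| \leq \eps$.
\end{Lem}

\begin{proof}
Let $\psi_0$ and $\chi$ be smooth probability densities supported in the unit balls of $\R^b$ and $V$. The periodic function $\psi(x) = \eps^{-b} \sum_{n} \psi_0((z + x - n)/\eps)$ has mean one, and its other Fourier coefficients are at most $C (\eps |\xi|)^{-k}$ in modulus. Since $|\widehat{\chi}(\zeta)| \leq C/|\zeta|$,
\[
  \Big| \int_V \psi(Rv) \chi(v) \, \dd v - 1 \Big| \leq \frac{C}{R} \sum_{\xi \neq 0} (\eps |\xi|)^{-k} |\xi|^{\tau} \leq \frac{C}{R \, \eps^k}.
\]
If $R$ is a large multiple of $\eps^{-k}$, then $\psi(Rv) \neq 0$ for some $v \in V$ with $|v| \leq 1$.
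\end{proof}

\begin{Prop} \label{prop:fibre}
Let $N = N_w$ and $H = K_w^0$, and suppose that $N/H$ satisfies~\eqref{eq:DC}. There is $x_0 \in N$ such that, for all $y \in N$ and all $\eps$, some leafwise path of length at most $C\eps^{-\tau}$ goes from $x_0$ to within $\eps$ of the orbit $yH$.
\end{Prop}

The proof takes place in the group $\GG$ of Theorem~\ref{thm:molino}(c), which we equip with a left-invariant Riemannian metric. We first describe how leafwise distances and the action of $H$ appear there.

Let $\rho$ be the distance along the leaves of $N$. Choose a section $\sigma$ of $D$, not necessarily continuous, which maps bounded sets to bounded sets, and put $x_g = p(\sigma(g))$. Since $D$ is locally trivial with connected fibres,
\begin{equation} \label{eq:bounded}
  z \longmapsto \rho\big(p(z), x_{D(z)}\big) \quad \text{is bounded on bounded subsets of $\widetilde{N}$}.
\end{equation}
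For $\gamma \in \Gamma$ the points $x_e$ and $x_\gamma$ lie on the same leaf. We call $\cost(\gamma) = 1 + \rho(x_e, x_\gamma)$ the \emph{cost} of $\gamma$.

\begin{Lem} \label{lem:cost}
For each bounded $\Omega \subset \GG$ there is $C$ such that
\[
  \cost(\gamma\gamma') \leq C \cost(\gamma) + \cost(\gamma'), \qquad \cost(\gamma^{-1}) \leq C \cost(\gamma), \qquad \forall \gamma, \gamma' \in \Gamma \cap \Omega.
\]
\end{Lem}

\begin{proof}
A left-invariant field on $\GG$ has a unique lift to $\widetilde{N}$ orthogonal to the leaves, and this lift descends to $N$. An element $a$ of a given bounded set is a product of boundedly many exponentials of bounded vectors. Composing the corresponding flows, we obtain a diffeomorphism $\Psi_a$ of $N$ which sends leaves to leaves and has bounded Lipschitz constant. Its lift moves points by a bounded distance and covers right multiplication by $a$. By~\eqref{eq:bounded}, $\rho(\Psi_a x_g, x_{ga})$ is bounded for bounded $g$ and $a$. Hence $\rho(x_a, x_{\gamma a}) \leq C \cost(\gamma)$. Now take $a = \gamma'$ and $a = \gamma^{-1}$.
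\end{proof}

The right action of $H$ on $N$ lifts to an action of its universal covering group $\widetilde{H}$ on $\widetilde{N}$. The generators are foliate, so they project under $D$ to vector fields on $\GG$. These are invariant under the dense group $\Gamma$, hence left-invariant. Thus $D(zb) = D(z) \vartheta(b)$ for a homomorphism $\vartheta: \widetilde{H} \to \GG$. Let $J$ be the Lie subgroup $\vartheta(\widetilde{H})$, which need not be closed.

An element $b$ of the kernel of $\widetilde{H} \to H$ acts as a deck transformation $\gamma$, so that $h(\gamma) g = g \vartheta(b)$ for all $g \in \GG$. Therefore $\vartheta(b)$ is central and belongs to $\Gamma$. As $H$ is compact, it follows that $\Ad(J)$ is compact and that $\Gamma \cap J$ is cocompact in $J$.

Let $\GG^1 = \GG$ and $\GG^{j+1} = [\GG, \GG^j]$. These are connected normal Lie subgroups of a simply connected group, hence closed, and they are equal to some $\GG^\infty$ for large $j$. By induction on $j$, $\Gamma \cap \GG^j$ is dense in $\GG^j$. For $B$ in the Lie algebra of $J$, the map induced by $\ad B$ on the Lie algebra of the nilpotent group $\GG/\GG^j$ is both semisimple and nilpotent, so it vanishes. Thus $J$ is central modulo every $\GG^j$. Consequently
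\[
  R_j = \GG^j J
\]
is a connected normal Lie subgroup, hence closed, and it is central modulo $\GG^{j+1}$. Also, $\Gamma \cap R_2$ is cocompact in $R_2$, because $\Gamma \cap J$ is cocompact in $J$ and $\Gamma \cap \GG^2$ is dense in the normal subgroup $\GG^2$.

\begin{proof}[Proof of Proposition~\ref{prop:fibre}]
Let $S$ and $R$ be Lie subgroups of $\GG$, with their own topologies. Say that $S$ is \emph{reached modulo $R$} if for each compact $\Omega \subset S$ there are a compact $\Omega' \subset R$ and constants $C, \tau$ such that, for all $g \in \Omega$ and all $\eps$, one can find $\gamma \in \Gamma$ and $r \in \Omega'$ with
\[
  \dist(\gamma r, g) \leq \eps, \qquad \cost(\gamma) \leq C \eps^{-\tau}.
\]
These $\gamma$ automatically stay in a bounded set, and an error $C\eps$ would serve equally well. For $S' \subset S$ among the groups $\GG^j$ and $\{e\}$ we have the following rule:
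\begin{equation} \label{eq:trans}
  \parbox{0.8\textwidth}{if $\GG$ is reached modulo $SJ$ and $S$ is reached modulo $S'$, then $\GG$ is reached modulo $S'J$.}
\end{equation}
Indeed, the surjective homomorphism $S \rtimes J \to SJ$ is open, so a compact subset of $SJ$ lies in a product of compact subsets of $S$ and $J$. Approximate $g$ by $\gamma s b$ with $s \in S$, $b \in J$, and then $s$ by $\gamma' s'$ with $s' \in S'$. Then $\gamma\gamma' s' b$ is within $C\eps$ of $g$, and Lemma~\ref{lem:cost} bounds $\cost(\gamma\gamma')$.

\smallskip
\emph{Step 1: $\GG$ is reached modulo $R_2$.} The quotient $E = \GG/R_2$ is Abelian and simply connected, so it is a vector space. Let $\varphi: \GG \to E$ be the projection. For $\lambda \in E^*$ the function $\lambda \circ \varphi \circ D$ is constant on the leaves and on the orbits of $\widetilde{H}$, and deck transformations change it by constants. Its differential therefore descends to a closed form on $N/H$ which vanishes on the leaves. The period of this form on the image of $\gamma \in \pi_1(N)$ is $\lambda(\varphi(h(\gamma)))$.

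Identify $H_1(N/H;\R)$ with $\R^b$ so that the integral classes form $\Z^b$. The periods define a linear map $A: \R^b \to E$. Since $H$ is connected, $\pi_1(N) \to \pi_1(N/H)$ is onto, so $A(\Z^b) = \varphi(\Gamma)$. In particular $A$ is onto. The annihilator of $V = \ker A$ consists of the classes of the forms above, and so lies in $\BB(N/H)$. By~\eqref{eq:DC}, Lemma~\ref{lem:torus} applies to $V$. For $g$ in a compact set, apply it to a bounded $z$ with $Az = \varphi(g)$. We obtain $n \in \Z^b$ with
\[
  |An - \varphi(g)| \leq C \eps, \qquad |n| \leq C \eps^{-\tau}.
\]
Take a lattice path $0 = n_0, n_1, \ldots, n_l = n$, with unit steps and $l \leq C|n|$, which stays at bounded distance from the segment $[0,n]$. All the points $A n_i$ lie in a closed ball $E_0 \subset E$ independent of $g$ and $\eps$.

We lift this path to a bounded sequence in $\Gamma$. By cocompactness there is a bounded open set $O \ni e$ with $\varphi^{-1}(E_0) \subset (\Gamma \cap R_2) O$. Choose a finite $\Sigma \subset \Gamma$ such that $\varphi(\Sigma)$ contains the images under $A$ of all unit steps. The compact set $\Sigma \overline{O} \cap \varphi^{-1}(E_0)$ is covered by the sets $\beta^{-1} O$ with $\beta$ in a finite set $\Sigma' \subset \Gamma \cap R_2$. Starting from $\gamma_0 = e$, we can therefore choose recursively
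\[
  \gamma_i \in \Sigma' \Sigma \, \gamma_{i-1} \cap O \quad \text{with} \quad \varphi(\gamma_i) = A n_i .
\]
Lemma~\ref{lem:cost} gives $\cost(\gamma_i) \leq \cost(\gamma_{i-1}) + C$, so $\cost(\gamma_l) \leq C\eps^{-\tau}$. Since $\gamma_l \in O$ and $|\varphi(\gamma_l) - \varphi(g)| \leq C\eps$, there is a bounded $r \in R_2$ with $\dist(\gamma_l r, g) \leq C\eps$.

\smallskip
\emph{Step 2: $\GG$ is reached modulo $\GG^\infty J$.} Suppose that $\GG$ is reached modulo $R_j$ for some $j \geq 2$. Write $[a,b] = aba^{-1}b^{-1}$. The products of $k$ commutators of elements in the closed ball of radius $k$ form a compact set, and these sets exhaust $\GG^2$. By Baire's theorem one of them has interior in $\GG^2$, so any compact $\Omega \subset \GG^2$ is contained in one of them.

Write $g \in \Omega$ as $\prod_{i=1}^k [a_i,b_i]$ accordingly. Approximate $a_i$ and $b_i$ within $\eps$ by $\alpha_i r_i$ and $\beta_i r_i'$, where $\alpha_i, \beta_i \in \Gamma$ have cost at most $C\eps^{-\tau}$ and $r_i, r_i' \in R_j$ are bounded. As $R_j$ is central modulo $\GG^{j+1}$, the point $g$ is within $C\eps$ of
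\[
  \prod_i [\alpha_i r_i, \beta_i r_i'] = \Big( \prod_i [\alpha_i, \beta_i] \Big) r, \qquad r \in \GG^{j+1} \text{ bounded}.
\]
By Lemma~\ref{lem:cost}, $\GG^2$ is reached modulo $\GG^{j+1}$. Step 1 and~\eqref{eq:trans} show that $\GG$ is reached modulo $R_{j+1}$. Finitely many repetitions prove the claim.

\smallskip
\emph{Step 3: $S = \GG^\infty$ is reached modulo $\{e\}$.} In this step distances are measured inside $S$, and $S^k$ has the maximum distance. Let $A_1, \ldots, A_k$ be a basis of the Lie algebra of $\GG$. Choose $a_i \in \Gamma$ within $\eta^2$ of $\exp(\eta A_i)$, and define
\[
  F: S^k \longrightarrow S, \qquad F(b_1, \ldots, b_k) = \prod_i [a_i, b_i].
\]
Its differential at the identity is
\[
  (B_i) \longmapsto \sum_i (\Ad a_i - I) B_i = \eta \sum_i [A_i, B_i] + O(\eta^2 \max_i |B_i|).
\]
Since $[\GG,S] = S$, we can fix $\eta$ so small that this map is onto and has norm less than $1/2$. There are then $0 < \eps_0 \leq r_0 \leq 1$ such that $F$ is $\frac12$-Lipschitz on $B(e,2r_0)^k$ and $F(B(e,r_0)^k) \supset B(e,\eps_0)$.

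Let $\Omega \subset S$ be a compact set containing $B(e,r_0)$, and put
\[
  \cost_\eps = \sup_{g \in \Omega} \, \inf \{ \cost(\gamma) \ ; \ \gamma \in \Gamma \cap S, \ \dist(\gamma,g) < \eps \}.
\]
This is finite, by density and compactness. Given $\eps \leq \eps_0$ and $g \in \Omega$, choose $\gamma \in \Gamma \cap B(g,\eps)$ and write $\gamma^{-1} g = F(b)$ with $b \in B(e,r_0)^k$. Then choose $\beta_i \in \Gamma \cap B(b_i,\eps)$. All these elements can be taken of cost at most $2\cost_\eps$. The element $\gamma F(\beta) \in \Gamma \cap S$ has cost at most $C \cost_\eps$, and
\[
  \dist(\gamma F(\beta), g) = \dist(F(\beta), F(b)) < \eps/2 .
\]
Thus $\cost_{\eps/2} \leq C \cost_\eps$, and so $\cost_\eps \leq C \eps^{-\tau}$.

\smallskip
\emph{Step 4: conclusion.} By Steps 2 and 3 and~\eqref{eq:trans}, $\GG$ is reached modulo $J$. Lift $y \in N$ to a point $\tilde{y}$ in a fixed compact subset of $\widetilde{N}$. There are $\gamma \in \Gamma$ of cost at most $C\eps^{-\tau}$ and $b$ in a fixed compact subset of $\widetilde{H}$ such that $D(\tilde{y} b) = D(\tilde{y}) \vartheta(b)$ is within $C\eps$ of $\gamma$. As $D$ is a submersion, for small $\eps$ some point $z$ within $C\eps$ of $\tilde{y} b$ satisfies $D(z) = \gamma$. Then $p(z)$ is within $C\eps$ of $yH$, and $\rho(x_e, p(z)) \leq \cost(\gamma) + C$ by~\eqref{eq:bounded}. We may take $x_0 = x_e$.
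\end{proof}

\subsection{Uniformity over the leaf closures}

\begin{proof}[Proof of $(2) \Rightarrow (3)$ in Theorem~\ref{thm:PD}]
Let $K' \subset K$ be a closed subgroup and $W'$ a component of its fixed point set in $W$, which is a compact submanifold. The $K'$-averages of $X_1, \ldots, X_q$ are foliate, so they project to $W$. Their projections are tangent to $W'$ and span $TW'$. By compactness, any two fibres over $W'$ are related by a composition of boundedly many flows of these fields, for bounded times. Such compositions commute with $K'$, send leaves to leaves, and are uniformly Lipschitz.

A smooth action of a compact group on a compact manifold has finitely many orbit types. Hence there are finitely many points $w_i$ such that each $K$-orbit in $W$ meets, for some $i$, the component through $w_i$ of the fixed point set of $K_{w_i}$. Apply Proposition~\ref{prop:fibre} to the fibres $N_{w_i}$, transport the paths by the maps just described, and project to $M$. We obtain constants $C, \tau$, the same for all leaf closures, and in each leaf closure a point from which leafwise paths of length at most $C\eps^{-\tau}$ come within $\eps$ of every other point. Concatenating two such paths and using Lemma~\ref{lem:twoballs} proves (PD).
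\end{proof}

\section{Estimates for the leafwise differential} \label{sec:dF}

\begin{Thm} \label{thm:dF}
The following are equivalent:
\begin{enumerate}
\item $\FF$ satisfies \textup{(PD)};
\item there is an integer $\ell \geq 0$ such that, for every $s \in \Z$,
\begin{equation} \label{eq:strong}
  \| u - \Pi u \|_s \leq C_s \| \dF u \|_{s+\ell}, \quad \forall u \in \cinfty(M);
\end{equation}
\item there is an integer $k \geq 0$ such that
\begin{equation} \label{eq:weak}
  \| u - \Pi u \|_{-k} \leq C \| \dF u \|_{k}, \quad \forall u \in \cinfty(M).
\end{equation}
\end{enumerate}
\end{Thm}

\begin{proof}
Let $n = \dim M$, so that $\sup |u| \leq C \|u\|_n$. Clearly (2) implies (3).

$(1) \Rightarrow (2)$. If $v$ is smooth and $\Pi v = 0$, then $v(x)$ is a mean of differences $v(x) - v(y)$ with $y$ in the closure of the leaf through $x$. Hence (PD) gives
\begin{equation} \label{eq:delta}
  \|v\|_0 \leq C \delta^{-\tau} \| \dF v \|_n + C \delta \|v\|_{n+1}, \quad \forall \delta \in (0,1].
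\end{equation}
Fix an integer $\ell \geq (n+3)\tau + n + 2$. Given $s$, use smoothing operators with $\nu = |s| + \ell$, and put $T_0 = S_1$ and $T_j = S_{2^{-j}} - S_{2^{1-j}}$ for $j \geq 1$. By Lemma~\ref{lem:smoothing},
\[
  \| T_j u \|_b \leq C 2^{j(b-a)} \|u\|_a \quad \text{whenever } b \geq a - \nu .
\]
We may assume $\Pi u = 0$. Then $u = \sum_j v_j$, where $v_j = (I - \Pi) T_j u$, and $\dF v_j = T_j \dF u$. Applying~\eqref{eq:delta} to $v_j$ with $\delta = \eta 2^{-j(n+3)}$, we find
\[
  \|v_j\|_0 \leq C 2^{-j(s+2)} \big( \eta^{-\tau} \| \dF u \|_{s+\ell} + \eta \|u\|_s \big).
\]
Also $\|v_j\|_{2s} \leq C 2^{js} \|u\|_s$. By interpolation,
\[
  \|v_j\|_s^2 \leq C \|v_j\|_0 \|v_j\|_{2s} \leq C 2^{-2j} \big( \eta^{-\tau} \| \dF u \|_{s+\ell} + \eta \|u\|_s \big) \|u\|_s .
\]
Taking square roots and summing over $j$ leads to $\|u\|_s \leq C \eta^{-\tau} \| \dF u \|_{s+\ell} + C \eta \|u\|_s$. For small $\eta$ this gives~\eqref{eq:strong}.

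$(3) \Rightarrow (1)$. Let $x, y$ lie in the same leaf closure, and suppose that no leafwise path of length less than $R$ joins $B(x,\eps)$ to $B(y,\eps)$. Let $r(z) \in [0,\infty]$ be the infimum of the lengths of leafwise paths from $z$ to the open ball $B(x,\eps)$. This function is upper semicontinuous, hence measurable. The function $v = \max\{0, 1 - r/R\}$ equals $1$ on $B(x,\eps)$ and $0$ on $B(y,\eps)$, and it is $R^{-1}$-Lipschitz along the leaves. Difference quotients along the flows of the $Z_i$ show that $\| \dF v \|_0 \leq C/R$.

For a small fixed $c$, the smooth function $u = S_{c\eps} v$ satisfies $u(x) = 1$ and $u(y) = 0$. Since $\Pi u(x) = \Pi u(y)$, the function $w = u - \Pi u$ has $\sup |w| \geq 1/2$. By~\eqref{eq:weak} and Lemma~\ref{lem:smoothing},
\[
  \tfrac14 \leq C \|w\|_n^2 \leq C \|w\|_{-k} \|w\|_{2n+k} \leq C \| S_{c\eps} \dF v \|_k \, \| S_{c\eps} v \|_{2n+k} \leq C R^{-1} \eps^{-2n-2k}.
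\]
Thus $R \leq C \eps^{-2n-2k}$, and Lemma~\ref{lem:twoballs} gives (PD).
\end{proof}

\section{Sums of squares along the leaves} \label{sec:sums}

In this section $P$ is an operator~\eqref{eq:P} satisfying (H1) and (H2). Recall that the orbit of a point is the set of its images under the finite compositions $\Psi$ of flows of the $Y_j$. By the orbit theorem~\cite{sussmann}, orbits are immersed submanifolds whose tangent spaces are spanned by the fields $\Psi_* Y_j$. Hence these fields span $T\FF$. A distribution with $Yu = 0$ is invariant under every $\Psi$, and is therefore basic.

We lift $P$ and $Q$ to $\hM$. As $\pi$ is a local diffeomorphism on each leaf, the lifts still commute, the $U_i$ and their brackets span $T\hF$, and so do the lifted fields $\Psi_* Y_j$. Define leafwise Sobolev norms and the corresponding Fr\'echet space by
\[
  |v|_k^2 = \sum_{|\alpha| \leq k} \| Z^\alpha v \|_0^2, \qquad \HH = \{ v \in L^2(\hM) \ ; \ |v|_k < \infty \text{ for all } k \},
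\]
where $Z^\alpha$ runs over the words in $Z_1, \ldots, Z_r$. Mollification in foliated charts shows that $\cinfty(\hM)$ is dense in $\HH$. In particular, leafwise integration by parts is valid in $\HH$.

\subsection{Leafwise estimates}

Since~\eqref{eq:strong} loses derivatives, we need estimates for $\dF v$ in which $\|v\|_0$ does not appear. They come from the next lemma.

\begin{Lem} \label{lem:orbit}
For every leafwise field $Z$ on $\hM$ there is $C$ such that
\[
  | \langle Zv, w \rangle | \leq C \|Yv\|_0 \, |w|_1, \quad \forall v, w \in \HH .
\]
\end{Lem}

\begin{proof}
The fields with this property form a $\cinfty(\hM)$-module, so we may take $Z = \Psi_* Y_j$. We have $\| v \circ \Psi - v \|_0 \leq C \|Yv\|_0$. For a single flow this follows by integrating in time, and for compositions from
\[
  v \circ \Psi_1 \circ \Psi_2 - v = (v \circ \Psi_1 - v) \circ \Psi_2 + (v \circ \Psi_2 - v).
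\]
Now $(Zv) \circ \Psi = Y_j v + Y_j(v \circ \Psi - v)$. Let $w'$ be $w \circ \Psi$ times the Jacobian of $\Psi$. Then $|w'|_1 \leq C|w|_1$, and
\[
  \langle Zv, w \rangle = \langle Y_j v, w' \rangle + \langle v \circ \Psi - v, Y_j^* w' \rangle . \qedhere
\]
\end{proof}

Cover $\hM$ by finitely many foliated charts $I \times I'$, where $I$ and $I'$ are open cubes, the plaques are $I \times \{y\}$, and each chart extends to a neighbourhood of the closed cubes. In such a chart $Q$ is a smooth family $Q_y$ of H\"ormander operators in the variable $x \in I$. These operators are hypoelliptic, and there is $\kappa > 0$ such that
\begin{equation} \label{eq:kohn}
  \| \chi w \|_{H^{s+\kappa}} \leq C \big( \| \chi' Q_y w \|_{H^s} + \| \chi' w \|_{H^s} \big), \quad w \in \cinfty(I),
\end{equation}
for all real $s$ and all $\chi, \chi' \in \cinfty_c(I)$ with $\chi' = 1$ near the support of $\chi$~\cite{hormander, kohn}. The constants depend on the operator only through the length of the brackets needed and bounds for finitely many derivatives of its coefficients and of the coefficients expressing the $\partial_{x_i}$ through brackets. They are therefore uniform in $y$; see also~\cite[Chapter~5]{bb}.

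\begin{Lem} \label{lem:Q} \hfill
\begin{enumerate}
\item[(a)] If $w \in L^2(\hM)$ and $(Q+1)w \in \HH$, then $w \in \HH$.
\item[(b)] For each $k$ there is $l$ such that $|w|_k \leq C \| (Q+1)^l w \|_0$ for $w \in \HH$.
\item[(c)] For each $k$ we have $|\dF v|_k \leq C ( |Qv|_{k+1} + \|Yv\|_0 )$ for $v \in \HH$.
\end{enumerate}
\end{Lem}

\begin{proof}
Iterating~\eqref{eq:kohn} with nested cutoffs gives
\begin{equation} \label{eq:kohn2}
  \| \chi w \|_{H^{k+1}} \leq C \big( \| \chi' Q_y w \|_{H^{k+1}} + \| \chi' w \|_{H^{-1}} \big),
\end{equation}
and the same with $Q_y + 1$ in place of $Q_y$. In (a), $w$ is smooth on almost every plaque by hypoellipticity, and we square this estimate and integrate in $y$.

Iteration of~\eqref{eq:kohn} also bounds $\| \chi w \|_{H^{l\kappa}}$ by $C \sum_{i \leq l} \| \chi' Q_y^i w \|_{L^2}$. Since $Q$ is symmetric and nonnegative on $\HH$, we have $\| Q^i w \|_0 \leq \| (Q+1)^l w \|_0$ for $i \leq l$. This proves (b).

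For (c), let $\theta \in \cinfty_c(I)$ be a product of functions of one variable, each with integral one, and put $a(y) = \int v(x,y) \theta(x) \, \dd x$. Apply~\eqref{eq:kohn2} to $v(\cdot,y) - a(y)$. As $Q_y$ annihilates constants, it remains to show that
\begin{equation} \label{eq:poincare}
  \| \chi' (v - a) \|_{L^2_y H^{-1}_x} \leq C \|Yv\|_0 .
\end{equation}
Let $\psi$ be a test function. By successive integrations in one variable we can write
\[
  \chi' \psi - \theta \int \chi' \psi \, \dd x = \sum_i \partial_{x_i} \psi_i, \qquad \| \psi_i \|_{L^2_y H^1_x} \leq C \| \psi \|_{L^2_y H^1_x},
\]
with $\psi_i \in \cinfty_c(I \times I')$. Then $\iint \chi'(v-a) \psi = - \sum_i \iint (\partial_{x_i} v) \psi_i$, and Lemma~\ref{lem:orbit} gives~\eqref{eq:poincare}.
\end{proof}

We now use the commutation in (H2) to transfer these properties to $P$.

\begin{Prop} \label{prop:P}
For each $k$ there are $k'$ and $C$ such that
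\begin{equation} \label{eq:leafwise}
  | \dF v |_k \leq C \big( |(P+\delta) v|_{k'} + \|Yv\|_0 \big), \quad \forall v \in \HH, \ \delta \in (0,1].
\end{equation}
Moreover $P + \delta$ is a topological automorphism of $\HH$.
\end{Prop}

\begin{proof}
Lemma~\ref{lem:orbit} implies $| \langle Qv, w \rangle | \leq C \|Yv\|_0 |w|_2$ for $v, w \in \HH$. Put $g = (P+\delta)v$. For $i \geq 1$ we deduce
\begin{align*}
  \| Y Q^i v \|_0^2 &\leq \langle (P+\delta) Q^i v, Q^i v \rangle = \langle Q^{2i-1} g, Qv \rangle \leq C |g|_{4i} \|Yv\|_0, \\
  \| Q^i v \|_0^2 &= \langle Q (Q^{2i-2} v), Qv \rangle \leq C \| Y Q^{2i-2} v \|_0 \, |Qv|_2 .
\end{align*}
For $k \geq 2$, Lemma~\ref{lem:Q}(b) and the second inequality give
\[
  |Qv|_k^2 \leq C \sum_{i=1}^{l+1} \| Q^i v \|_0^2 \leq C |Qv|_k \sum_{i=0}^{l} \| Y Q^{2i} v \|_0 .
\]
By the first inequality, $|Qv|_k \leq C ( |g|_{8l} + \|Yv\|_0 )$. Lemma~\ref{lem:Q}(c) now yields~\eqref{eq:leafwise}.

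By the Lax--Milgram lemma and Lemma~\ref{lem:Q}(a), $Q + 1$ is a bijection of $\HH$. Hence $Q$ is essentially self-adjoint on $\HH$, and $\HH$ is a core for every power of $\overline{Q} + 1$. By Lemma~\ref{lem:Q}(b), $\HH$ is the intersection of the domains of these powers, and $P (Q+1)^{-l}$ extends to a bounded operator on $L^2(\hM)$ for some $l$. This operator commutes with $(\overline{Q}+1)^{-1}$, hence with the spectral projections $\mathsf{E}_j = 1_{[j,j+1)}(\overline{Q})$.

It follows that $P$ restricts to a bounded nonnegative operator on the range of each $\mathsf{E}_j$. There $P + \delta$ has an inverse of norm at most $1/\delta$. For $g \in \HH$ the series $\sum_j (P+\delta)^{-1} \mathsf{E}_j g$ converges in $\HH$ and defines a continuous inverse of $P + \delta$.
\end{proof}

\subsection{Transverse regularity}

\begin{Thm} \label{thm:solve}
Assume~\eqref{eq:strong}. For each $f \in \cinfty(M)$ with $\Pi f = 0$ there is $u \in \cinfty(M)$ with $Pu = f$ and $\Pi u = 0$.
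\end{Thm}

\begin{proof}
Let $u_\delta = (P+\delta)^{-1} f \in \HH$. By uniqueness it is $K$-invariant, so it is a function on $M$. From $P\Pi = 0$ we get $\Pi P = 0$ by transposition, and hence $\Pi u_\delta = 0$. We shall prove that the $u_\delta$ form a bounded set in $\cinfty(M)$. Any limit point as $\delta \to 0$ is then the desired solution.

Let $\mathcal{R}$ be the space of finite sums of operators $Z^* Z'$, with $Z, Z'$ leafwise fields on $\hM$. For a foliate field $X$ put $X^\sharp = -X^* = X + \dv X$. A direct computation gives
\[
  X^\sharp Z^* Z' - Z^* Z' X = [X,Z]^* Z' + Z^* \big( [X,Z'] + (\dv X) Z' \big) \in \mathcal{R}.
\]
By induction, for each word $X^\alpha$ in $X_1, \ldots, X_q$,
\begin{equation} \label{eq:commuted}
  (P+\delta) X^\alpha u_\delta = (X^\sharp)^\alpha f + \sum_{|\beta| < |\alpha|} (R_{\alpha\beta} + \delta c_{\alpha\beta}) X^\beta u_\delta
\end{equation}
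in $\D'(\hM)$, where $R_{\alpha\beta} \in \mathcal{R}$ and $c_{\alpha\beta} \in \cinfty(\hM)$ do not depend on $\delta$.

\smallskip
\emph{Smoothness for fixed $\delta$.} Let $X$ be foliate, let $v \in \HH$ and $g = (P+\delta)v$, and suppose that $Xg \in \HH$. We claim that $Xv \in \HH$. Denote by $v_t$, $g_t$ and $P_t$ the pullbacks of $v$, $g$ and $P$ by the flow of $X$. Then
\[
  (P+\delta) \frac{v_t - v}{t} = \frac{g_t - g}{t} - \frac{P_t - P}{t} \, v_t .
\]
The right-hand side is bounded in $\HH$ as $t \to 0$, because $Xg \in \HH$ and $P_t$ is a smooth family of operators differentiating only along the leaves. By Proposition~\ref{prop:P} the quotients $(v_t - v)/t$ are bounded in $\HH$, which proves the claim.

Suppose that $X^\beta u_\delta \in \HH$ for $|\beta| \leq k$, and let $|\alpha| = k$. Each $X_i$ maps the right-hand side of~\eqref{eq:commuted} into $\HH$, so $X_i X^\alpha u_\delta \in \HH$ by the claim. By induction all derivatives of $u_\delta$ lie in $L^2$, and $u_\delta$ is smooth.

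\smallskip
\emph{Uniform bounds.} We show by induction on $|\alpha|$ that
\begin{equation} \label{eq:uniform}
  \sup_{0 < \delta \leq 1} \big( \delta^{1/2} \| X^\alpha u_\delta \|_0 + | \dF X^\alpha u_\delta |_k \big) < \infty \quad \text{for every } k.
\end{equation}
Constants may now depend on $f$. Assume~\eqref{eq:uniform} for all words shorter than $\alpha$, if there are any, and put $v = X^\alpha u_\delta$. Pair~\eqref{eq:commuted} with $v$. By Lemma~\ref{lem:orbit},
\[
  | \langle Z^* Z' X^\beta u_\delta, v \rangle | \leq C | \dF X^\beta u_\delta |_1 \|Yv\|_0 ,
\]
so the induction hypothesis gives
\[
  \|Yv\|_0^2 + \delta \|v\|_0^2 \leq | \langle (X^\sharp)^\alpha f, v \rangle | + C \|Yv\|_0 + C \delta^{1/2} \|v\|_0 .
\]
To bound the first term on the right, let $\alpha'$ be the reverse of the word $\alpha$, and put $w = \Av (X^{\alpha'} v) \in \cinfty(M)$. Using $\Pi f = 0$ and~\eqref{eq:strong} with $s = -1 - |\alpha| - \ell$, we get
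\[
  | \langle (X^\sharp)^\alpha f, v \rangle | = | \langle f, w - \Pi w \rangle | \leq C \| \dF w \|_{-1-|\alpha|} \leq C \| \dF v \|_{-1} \leq C \|Yv\|_0 .
\]
The middle inequality holds because each $[Z_i, X_j]$ is a combination of $Z_1, \ldots, Z_r$, and the last one follows from Lemma~\ref{lem:orbit}. Therefore $\|Yv\|_0$ and $\delta^{1/2} \|v\|_0$ are bounded. By the induction hypothesis the right-hand side of~\eqref{eq:commuted} is bounded in $\HH$. Estimate~\eqref{eq:leafwise} then bounds every $|\dF v|_k$, which completes the induction.

Commuting $\dF$ with the $X_i$ once more, we see from~\eqref{eq:uniform} that $\dF u_\delta$ is bounded in every Sobolev norm. By~\eqref{eq:strong}, so is $u_\delta$.
\end{proof}

\section{A criterion for the global solvability of $P$} \label{sec:main}

We can now state the main result.

\begin{Thm} \label{thm:main}
Let $P$ be an operator~\eqref{eq:P} satisfying \textup{(H1)} and \textup{(H2)}. The following are equivalent:
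\begin{enumerate}
\item $P$ is globally solvable in $\cinfty$;
\item $P$ is globally solvable in $\D'$;
\item $P$ is weakly globally solvable;
\item $P$ is \textup{(AGH)};
\item the system $Y$ is \textup{(AGH)};
\item $Y: \cinfty(M) \to \cinfty(M)^m$ has closed range;
\item the leaves of $\FF$ are polynomially dense in their closures;
\item $\FF$ is Diophantine.
\end{enumerate}
When they hold, $P + \Pi$ is an automorphism of $\cinfty(M)$ and of $\D'(M)$. Moreover, each of $P$ and $Y$ is \textup{(GH)} if and only if $\FF$ is Diophantine and its leaves are dense in $M$.
\end{Thm}

By Theorems~\ref{thm:PD} and~\ref{thm:dF}, properties (7) and (8) and estimates~\eqref{eq:strong} and~\eqref{eq:weak} are all equivalent. We show that each of (1)--(6) implies~\eqref{eq:weak}, and that~\eqref{eq:strong} implies all of them. Put
\[
  \mathcal{E} = \{ u \in \cinfty(M) \ ; \ \Pi u = 0 \}.
\]
Since $\langle Pu, u \rangle = \|Yu\|_0^2$, the kernels of $P$ and $Y$ in $\cinfty(M)$ both consist of the basic functions, and $\mathcal{E}$ is a closed complement to that space.

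\subsection*{Necessity of the Diophantine condition}

Under (1) the range of $P$ is an annihilator, hence closed. So under (1) or (6), either $P$ or $Y$ is an injective map on $\mathcal{E}$ with closed range. The open mapping theorem gives $\|u\|_0 \leq C \| \dF u \|_k$ on $\mathcal{E}$ for some $k$, which implies~\eqref{eq:weak}.

Property (2) implies (3). Assuming (3), we argue as in~\cite[Lemma~3.2]{afr22}. Consider the bilinear form $\int f u \, \dd\mu$ on $\mathcal{E} \times \mathcal{E}$, where the second factor has the metrizable topology given by the norms $\|Pu\|_k$. It is separately continuous, because each $f \in \mathcal{E}$ lies in $P(\D'(M))$. As the first factor is a Fr\'echet space, the form is continuous. Thus $| \int f u \, \dd\mu | \leq C \|f\|_k \|Pu\|_k$ for some $k$. Applying this to $f - \Pi f$ for arbitrary smooth $f$, we get $\|u\|_{-k} \leq C \|Pu\|_k \leq C \| \dF u \|_{k+1}$ on $\mathcal{E}$, and hence~\eqref{eq:weak}.

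Property (4) implies (5). Indeed, if $Yu$ is smooth then so is $Pu$, and there is a smooth $v$ such that $w = u - v$ satisfies $Pw = 0$. Since $Yw$ is smooth, $\|Yw\|_0^2 = \langle w, Pw \rangle = 0$.

Finally assume (5). If $u \in L^2(M)$, $\Pi u = 0$ and $Yu$ is smooth, choose a smooth $v$ with $u - v$ basic. Then $u = v - \Pi v$ is smooth. Such functions $u$ form a Fr\'echet space with the norms $\|u\|_0 + \|Yu\|_k$. By the closed graph theorem, for some $k$,
\[
  \|u\|_1 \leq C ( \|u\|_0 + \|Yu\|_k ), \quad \forall u \in \mathcal{E}.
\]
Suppose there were $u_i \in \mathcal{E}$ with $\|u_i\|_0 = 1$ and $\|Yu_i\|_k \to 0$. By Rellich's lemma a subsequence would converge in $L^2$ to a nonzero basic function annihilated by $\Pi$, which is impossible. So $\|u\|_0 \leq C \|Yu\|_k$ on $\mathcal{E}$, and~\eqref{eq:weak} holds.

\subsection*{Sufficiency of the Diophantine condition}

Assume~\eqref{eq:strong}. By Theorem~\ref{thm:solve}, $P$ is a bijection of $\mathcal{E}$. Hence $P + \Pi$ is a continuous bijection of $\cinfty(M)$, and thus a topological automorphism. By transposition it is also an automorphism of $\D'(M)$.

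The compatibility conditions in (1)--(3) imply $\Pi f = 0$, because the range of $\Pi$ lies in the kernel of $P$. Then $u = (P+\Pi)^{-1} f$ satisfies $\Pi u = \Pi f = 0$, so $Pu = f$. This proves (1)--(3). Next, every $u \in \D'(M)$ satisfies
\begin{equation} \label{eq:inverse}
  u - \Pi u = (P + \Pi)^{-1} P u .
\end{equation}
If $Pu$ or $Yu$ is smooth, so is $u - \Pi u$, which gives (4) and (5). If the $u_i$ are smooth and $Yu_i$ converges in $\cinfty(M)^m$, then $u_i - \Pi u_i$ converges in $\cinfty(M)$ by~\eqref{eq:inverse}. This gives (6).

It remains to prove the assertion on (GH). If $\FF$ is Diophantine with dense leaves, then $\Pi u$ is always constant, and~\eqref{eq:inverse} shows that $P$ and $Y$ are (GH). Conversely, (GH) implies (AGH), so it forces $\FF$ to be Diophantine. If there were two distinct leaf closures, applying $\Pi$ to a real function equal to $0$ on one and to $1$ on the other would give a smooth basic function $b$ with the same property. The indicator function of $\{ b > 1/2 \}$ would then be a nonsmooth element of the kernels of $P$ and $Y$. This completes the proof of Theorem~\ref{thm:main}. \qed

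\medskip

When the foliate fields span $TM$ we may take $K = \{e\}$. By Theorem~\ref{thm:PD}(2), it is then enough to test~\eqref{eq:DC} on the leaf closures themselves.

\begin{Exa}
Let $M = \Gamma \backslash (\mathrm{SL}_2(\R) \times \mathrm{SL}_2(\R))$, with $\Gamma$ an irreducible cocompact lattice. The orbits of the first factor form a foliation with dense leaves, and all left-invariant fields are foliate. A closed $1$-form vanishing on the leaves comes from a closed form on the second factor which is invariant under a dense subgroup. That form is left-invariant, hence zero because $\gr{sl}_2(\R)$ is perfect. So $\BB(M) = 0$ and~\eqref{eq:DC} holds. Consequently $\sum_j Y_j^* Y_j$ is (GH) for every density $\mu$ and every family of leafwise fields satisfying H\"ormander's condition along the leaves, although the brackets span only three of the six dimensions.
\end{Exa}

\section{Examples: principal bundles and operators of tube type} \label{sec:examples}

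Let $G$ be a compact Lie group and $M \to T$ a principal $G$-bundle. Assume that $\mu$, the metric and the fields $Y_j$ are $G$-invariant, and that the projections of the $Y_j$ satisfy H\"ormander's condition on $T$. Horizontal Laplacians of connections are of this form. Indeed, local orthonormal frames and a partition of unity $\sum \chi_i^2 = 1$ give fields $V_j$ on $T$ with $\sum_j |V_j u|^2 = |\dd u|^2$, so that $\Delta_T = \sum_j V_j^* V_j$, and one takes their horizontal lifts.

Fix $x_0 \in M$. Let $L$ be its orbit under the $Y_j$, and let $\rho$ be the distance within $L$. The \emph{holonomy group} is $\Lambda = \{ g \in G \ ; \ x_0 g \in L \}$. We denote by $G_\Lambda$ the identity component of its closure $\overline{\Lambda}$, and put
\[
  \Sigma_R = \{ g \in \Lambda \cap G_\Lambda \ ; \ \rho(x_0, x_0 g) \leq R \}.
\]
A \emph{character} is a continuous homomorphism $\chi$ into $S^1$, and $|\chi|$ is the norm of its differential.

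\begin{Thm} \label{thm:bundle}
In this situation \textup{(H1)} and \textup{(H2)} hold. The properties in Theorem~\ref{thm:main} hold if and only if there are $R, c, \tau > 0$ such that
\begin{equation} \label{eq:characters}
  \sup_{g \in \Sigma_R} | \chi(g) - 1 | \geq c |\chi|^{-\tau} \quad \text{for every nontrivial character $\chi$ of $G_\Lambda$}.
\end{equation}
In particular they hold whenever $G_\Lambda$ is semisimple. The operator $P$ is \textup{(GH)} if and only if $\overline{\Lambda} = G$ and~\eqref{eq:characters} holds.
\end{Thm}

\begin{proof}
By H\"ormander's condition and Chow's theorem, each orbit of the $Y_j$ maps submersively onto $T$. So $G$ permutes these orbits transitively. They have the same dimension, and therefore form a foliation $\FF$. The generators $A_k$ of the action of $G$ are foliate, and together with $T\FF$ they span $TM$. Thus (H1) holds, and we may take $\hM = M$.

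The elements of $\gr{g}$ whose generators are tangent to $\FF$ at $x$ form a subspace $\gr{h}_x$ of constant dimension, depending smoothly on $x$. It is constant along the leaves, since the flows of the $Y_j$ commute with $G$ and preserve $T\FF$. Hence the entries $m_{ik}(x)$ of the orthogonal projection of $\gr{g}$ onto $\gr{h}_x$, in an orthonormal basis $A_k$, are basic functions. The fields $U_i = \sum_k m_{ik} A_k$ span the vertical part of $T\FF$. The $A_k$ and multiplication by basic functions commute with $P$, so $U_i$ and $U_i^*$ do as well. Thus (H2) holds with $Q = P + \sum_i U_i^* U_i$.

Using local sections of $L \to T$, we see that $N = \overline{L}$ is a principal $\overline{\Lambda}$-bundle over $T$. The other leaf closures are its translates, and $N = M$ exactly when $\overline{\Lambda} = G$. The quotient $T' = N/G_\Lambda$ is a finite covering of $T$, and $L \to T'$ is a surjective submersion.

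Assume~\eqref{eq:characters}. It suffices to verify~\eqref{eq:DC} on $N$. Choose the forms $\omega_\xi$ as in~\eqref{eq:omega}; after averaging they are $G_\Lambda$-invariant. For integral $\xi \neq 0$ we then have $e_\xi(xg) = e_\xi(x) \chi(g)$ for a character $\chi$ of $G_\Lambda$ with $|\chi| \leq C|\xi|$. If $\chi$ is nontrivial, integration of $\omega_\xi$ along leafwise paths from $x_0$ to $x_0 g$ gives
\[
  c |\xi|^{-\tau} \leq \sup_{g \in \Sigma_R} | \chi(g) - 1 | \leq C R \dist(\xi, \BB(N)).
\]
If $\chi$ is trivial, $\omega_\xi$ vanishes on the orbits of $G_\Lambda$, whose tangent spaces together with $T\FF$ span $TN$. Then $|\xi| \leq C \sup |\omega_\xi| \leq C \dist(\xi, \BB(N))$. In both cases~\eqref{eq:DC} holds.

Conversely, assume (PD). We use the argument of the \v{S}varc--Milnor lemma. Since $T'$ is compact, there is $R_0$ such that every point of $L$ is within leafwise distance $R_0$ of $x_0 (\Lambda \cap G_\Lambda)$. Put $R = 2R_0 + 1$. Cutting a path into pieces of length at most one, we see that each $g \in \Lambda \cap G_\Lambda$ is a product of at most $\rho(x_0, x_0 g) + 1$ elements of $\Sigma_R$.

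Given a nontrivial character $\chi$, choose $g_1 \in G_\Lambda$ with $\chi(g_1) = -1$. By (PD), a leafwise path of length at most $C\eps^{-\tau}$ goes from $x_0$ to within $\eps$ of $x_0 g_1$. As $T\FF$ projects onto $TT'$, we can prolong it by a leafwise path of length at most $C\eps$ so that it ends at a point $x_0 g$ with $g \in \Lambda \cap G_\Lambda$. Then $\dist(g,g_1) \leq C\eps$. For $\eps = c/|\chi|$ with $c$ small we conclude that
\[
  1 \leq | \chi(g) - 1 | \leq C |\chi|^{\tau} \sup_{g' \in \Sigma_R} | \chi(g') - 1 | ,
\]
which is~\eqref{eq:characters}. Finally, a connected semisimple group has no nontrivial characters.
\end{proof}

We return to the operators of~\cite{afr22}. Let $\gr{h} \subset \gr{g}$ be the Lie algebra generated by $\mathcal{L} = \bigcup_\ell \gr{a}_\ell(T)$, and let $H \subset G$ be the corresponding connected subgroup. As in that paper, $\mathcal{L}$ is called (AGH), (GH) or globally solvable if the system formed by a basis of $\Span_\R \mathcal{L}$ is, respectively, (AGH), (GH) or of closed range on $\cinfty(G)$.

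\begin{Cor} \label{cor:tube}
Let $P$ be any operator~\eqref{eq:tube}, whether or not it satisfies~\eqref{eq:comm}. Each of the properties \textup{(1)--(4)} of Theorem~\ref{thm:main} is equivalent to each of the following:
\begin{enumerate}
\item[(i)] $\mathcal{L}$ is \textup{(AGH)} in $G$;
\item[(ii)] $\mathcal{L}$ is globally solvable;
\item[(iii)] there are $c, \tau > 0$ such that every nontrivial character $\chi$ of $\overline{H}$ satisfies
\[
  \max_{\ell} \, \max_{t \in T} \, | \dd\chi(\gr{a}_\ell(t)) | \geq c |\chi|^{-\tau}.
\]
\end{enumerate}
Moreover, $P$ is \textup{(GH)} if and only if $\mathcal{L}$ is \textup{(GH)}, if and only if $\overline{H} = G$ and \textup{(iii)} holds.
\end{Cor}

\begin{proof}
The operator has the form~\eqref{eq:P}, with the fields $V_j$ and $\gr{a}_\ell + \mathrm{W}_\ell$. They are invariant under the action $(t,x) g = (t, g^{-1} x)$, so Theorem~\ref{thm:bundle} applies.

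The flows of the $V_j$ act transitively on $T$ and fix $x$. Hence the tangent space to an orbit at $(t,x)$ is the sum of $T_t T$ and a subspace of $T_x G$ independent of $t$. This subspace contains the values at $x$ of all $\gr{a}_\ell(t')$, $t' \in T$. So $\mathcal{L}$, and therefore $\gr{h}$, is tangent to the orbits. Since all our fields are tangent to the sets $T \times xH$, these sets are the orbits.

For $x_0 = (t,e)$ and a product metric which is bi-invariant on $G$, we have $\Lambda = H$ and $G_\Lambda = \overline{H}$, and $\Sigma_R$ is the closed ball of radius $R$ in $H$. For fixed $R$, the left-hand side of~\eqref{eq:characters} is thus comparable to $\min \{ 1, \big| \dd\chi|_{\gr{h}} \big| \}$. Now $\gr{h} = \Span_\R \mathcal{L} + [\gr{h},\gr{h}]$, and $\dd\chi$ vanishes on $[\gr{h},\gr{h}]$. So $\big| \dd\chi|_{\gr{h}} \big|$ is comparable to the left-hand side of (iii). As $|\chi|$ is bounded below on nontrivial characters,~\eqref{eq:characters} is equivalent to (iii).

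Apply the same argument with $T$ a point and the $Y_j$ a basis of $\Span_\R \mathcal{L}$. The group $H$ is unchanged, so items (5) and (6) of Theorem~\ref{thm:main} show that (i) and (ii) are also equivalent to (iii). The assertions on (GH) follow in the same way.
\end{proof}

Condition (iii) always holds when $H$ is closed or $\overline{H}$ is semisimple. For instance, all connected Lie subgroups of $\mathrm{SU}(2)$ are closed, so every operator~\eqref{eq:tube} on $T \times \mathrm{SU}(2)$ is globally solvable. Our last example shows that the finite coverings cannot be omitted from the definition of a Diophantine foliation.

\begin{Exa}
Let $T$ be a closed surface of genus two. Map $\pi_1(T)$ onto the group of isometries of $S^1$ generated by a reflection and the rotation through $2\pi\alpha$, where $\alpha$ is a Liouville number. The associated flat circle bundle $M$ carries a Riemannian foliation with dense leaves. A closed $1$-form vanishing on the leaves comes from a form on $S^1$ invariant under both generators, and so it is zero. Thus $\BB(M) = 0$ and $M$ satisfies~\eqref{eq:DC}. However, $M$ has a double covering which is a flat principal circle bundle whose holonomy is generated by the rotation. There~\eqref{eq:characters} fails, and hence so does~\eqref{eq:DC}. By Theorem~\ref{thm:main}, the leafwise Laplacian of $M$ is not even weakly globally solvable.
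\end{Exa}

\begin{thebibliography}{99}

\bibitem{ak} J.~A. \'Alvarez L\'opez and Y.~A. Kordyukov. Long time behavior of leafwise heat flow for Riemannian foliations. \emph{Compositio Math.}, 125:129--153, 2001.

\bibitem{adln} G.~Ara\'ujo, P.~L. Dattori da Silva, B.~de Lessa Victor, and V.~Novelli. Global properties of the differential complex associated to closed, nonsingular $1$-forms on compact manifolds. arXiv:2606.26310, 2026.

\bibitem{afjr} G.~Ara\'ujo, I.~A. Ferra, M.~R. Jahnke, and L.~F. Ragognette. Real involutive systems on compact Lie groups. arXiv:2602.22210, 2026.

\bibitem{afr22} G.~Ara\'ujo, I.~A. Ferra, and L.~F. Ragognette. Global solvability and propagation of regularity of sums of squares on compact manifolds. \emph{J. Anal. Math.}, 148:85--118, 2022.

\bibitem{afr24} G.~Ara\'ujo, I.~A. Ferra, and L.~F. Ragognette. Global hypoellipticity of sums of squares on compact manifolds. \emph{J. Inst. Math. Jussieu}, 23(5):2405--2439, 2024.

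\bibitem{bb} M.~Bramanti and L.~Brandolini. \emph{H\"ormander Operators}. World Scientific, 2023.

\bibitem{cl} M.~Ceki\'c and T.~Lefeuvre. Semiclassical analysis on principal bundles. arXiv:2405.14846, 2024.

\bibitem{dn} C.~M. Dawson and M.~A. Nielsen. The Solovay--Kitaev algorithm. \emph{Quantum Inf. Comput.}, 6:81--95, 2006.

\bibitem{dolgopyat} D.~Dolgopyat. On mixing properties of compact group extensions of hyperbolic systems. \emph{Israel J. Math.}, 130:157--205, 2002.

\bibitem{hormander} L.~H\"ormander. Hypoelliptic second order differential equations. \emph{Acta Math.}, 119:147--171, 1967.

\bibitem{kohn} J.~J. Kohn. Pseudo-differential operators and hypoellipticity. In \emph{Partial Differential Equations}, Proc. Sympos. Pure Math. 23, pages 61--69. Amer. Math. Soc., 1973.

\bibitem{kordyukov} Y.~A. Kordyukov. Laplacians on smooth distributions. \emph{Sb. Math.}, 208, 2017. arXiv:1606.02187.

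\bibitem{mm} I.~Moerdijk and J.~Mr\v{c}un. \emph{Introduction to Foliations and Lie Groupoids}. Cambridge University Press, 2003.

\bibitem{molino77} P.~Molino. \'Etude des feuilletages transversalement complets et applications. \emph{Ann. Sci. \'Ecole Norm. Sup. (4)}, 10:289--307, 1977.

\bibitem{molino88} P.~Molino. \emph{Riemannian Foliations}. Progress in Mathematics 73. Birkh\"auser, 1988.

\bibitem{petronilho} G.~Petronilho. Global solvability and simultaneously approximable vectors. \emph{J. Differential Equations}, 184:48--61, 2002.

\bibitem{sussmann} H.~J. Sussmann. Orbits of families of vector fields and integrability of distributions. \emph{Trans. Amer. Math. Soc.}, 180:171--188, 1973.

\end{thebibliography}

\end{document}
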